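\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Sk{\mathscr{S}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{\bf A short proof of the central limit theorem\\
for a random directed slab graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denisov, Foss and Konstantopoulos proved a functional central limit theorem
for the longest path in a random directed graph on $\Z\times I$, where $I$ is
a finite partially ordered set. The limit is Brownian last passage percolation
on $I$. We give a short, self-contained proof under the same hypotheses. The
moment bound for the regeneration points, originally obtained by a recursive
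construction with stopping times, is read off from one renewal equation. The
slab is then reduced to its independent rows by a deterministic inequality.
\end{abstract}

\section{Introduction}

Let $I$ be a finite partially ordered set with a least and a greatest element.
Draw independent random edges on $\Z\times I$, all directed along the product
order, so that within each row $\Z\times\{i\}$ two vertices at distance $k$ are
joined with probability $p_k$. Let $L_n$ be the length of a longest path in
$\{0,\ldots,n\}\times I$. Denisov, Foss and Konstantopoulos \cite{DFK} showed
that if $0<p_1<1$, if vertical edges have positive probability, and if
\[
\sum_{k\ge1}k\,(1-p_1)\cdots(1-p_k)<\infty,
\]
then $(L_{\fl{nt}}-Cnt)/(\kappa\sqrt n)$ converges weakly, for suitable
constants $C$ and $\kappa$, to a last passage functional of independent
Brownian motions. The purpose of this note is a simpler proof of that result,
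which is Theorem~\ref{main} below.

As in \cite{DFK}, we cut a row at its \emph{skeleton points}, the vertices
joined by a path to or from every other vertex of the row
(Section~\ref{s:line}). The main difficulty is to show that their spacings have
finite variance. In \cite[Sections 5 and 6]{DFK} this is done by constructing a
skeleton point. Two stopping times are estimated, one of them through an
auxiliary Markov chain. They are alternated a geometric number of times, the
outcome is iterated to form a second renewal process, and that process is
stopped at a random level. We use instead the probability that two
\emph{given} vertices both lie in the skeleton. This is bounded by an explicit
product, and a renewal equation turns the bound into the required moment in a
few lines (Section~\ref{s:reg}). The limit theorem for one row follows in
Section~\ref{s:clt}.

To treat the slab, \cite{DFK} intersects the skeletons of all the rows, and so
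needs the renewal property and a variance bound once more, for the
intersection. We need no regeneration of the slab. It is enough that vertices
which are suitably ordered and not too close are joined by a path
(Section~\ref{s:slab}). Paths in successive rows can then be concatenated after
a few vertices are discarded, and Theorem~\ref{main} becomes a consequence of
the statement for one row (Section~\ref{s:main}). The only results used without
proof are the Borel--Cantelli lemma, the strong law of large numbers, Donsker's
theorem, and the continuous mapping theorem with its standard application to
time changes.

For constant $p_k$, a row is the graph of Barak and Erd\H{o}s \cite{BE}. Its
skeleton points are the \emph{posts} of Alon, Bollob\'as, Brightwell and Janson
\cite{ABBJ}. Central limit theorems for its longest path appear in
\cite{BB,FK}, and its skeleton is studied further in \cite{FKP}. The
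constructive approach to the moment bound is also the one taken in \cite{FMS},
for weighted edges, and in the survey \cite{FKMR}. Konstantopoulos and
Trinajsti\'c \cite{KT}, working mainly with constant edge probabilities, already
avoided the common skeleton and controlled the error by the largest spacings in
the individual rows. They join the rows by recursively chosen staircase paths,
and they rely on the method of \cite{DFK} for moments. Our
Lemmas~\ref{connect} and~\ref{compare} are a shorter route to a comparison of
their kind.

Section~\ref{s:line}, the independence of the cycles and the reduction to
Donsker's theorem follow \cite{DFK}, and are proved here for completeness. The
renewal identity in Lemma~\ref{moment} is classical. It belongs to Feller's
theory of recurrent events \cite{Feller}, and for Markov chains it gives the
formula for the mean hitting time from stationarity \cite[Section 2.2]{AF}. The
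final use of a continuous last passage functional, as in \cite{DFK}, goes back
to Glynn and Whitt \cite{GW}. What we contribute is the two-point bound that
makes the renewal identity applicable, and the simplified comparison.

\section{The line model and its skeleton}\label{s:line}

Let $G$ be the random graph on $\Z$ in which the edges $x\to y$, $x<y$, are
present independently with probabilities $p_{y-x}$. Put
$Q_k:=(1-p_1)\cdots(1-p_k)$. We assume throughout, with the labels that
\cite{DFK} uses for the slab, that
\begin{quote}
{\sf [D1]}\quad $0<p_1<1$,\\[2mm]
{\sf [D2$'$]}\quad $\sum_{k\ge1}kQ_k<\infty$.
\end{quote}
The length of a path is its number of edges. We write $G[u,v]$ for the
restriction of $G$ to the integer interval $[u,v]$, and $L[u,v]$ for the length
of a longest path in it. Write $x\leadsto y$ if there is a path from $x$ to
$y$, possibly of length zero. This is a partial order, and a \emph{chain} is a
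set of pairwise comparable vertices. The vertices of a path form a chain, and
every finite chain lies on a path with the same first and last vertex. Hence
$L[u,v]+1$ is the largest size of a chain in $[u,v]$.

Consider the following events, both determined by $G[u,v]$:
\[
A^+_{u,v}:=\{u\leadsto x\text{ for all }x\in[u,v]\},\qquad
A^-_{u,v}:=\{x\leadsto v\text{ for all }x\in[u,v]\}.
\]
By induction on $n$, the event $A^+_{0,n}$ occurs if and only if each
$k\in[1,n]$ receives an edge from $[0,k-1]$. These $n$ conditions involve
disjoint sets of edges. Since the law of $G$ is invariant under translation,
and under reflection with reversal of the edges,
\[
\P(A^+_{u,u+n})=\P(A^-_{u,u+n})=a_n:=\prod_{k=1}^n(1-Q_k),\qquad n\ge0.
\]
The events $A^+_x:=\bigcap_{v\ge x}A^+_{x,v}$ and
$A^-_x:=\bigcap_{u\le x}A^-_{u,x}$ therefore have probability $a:=\lim a_n$.
We have $a>0$, because $Q_k\le1-p_1<1$ and $\sum Q_k<\infty$. Also
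\begin{equation}\label{atail}
0\le a_n-a\le\sum_{k>n}Q_k .
\end{equation}

The \emph{skeleton} $\Sk$ is the set of vertices that are comparable with every
vertex. Thus $\{x\in\Sk\}=A^-_x\cap A^+_x$. The graphs $G(-\infty,x]$ and
$G[x,\infty)$ are independent, so
\[
\lambda:=\P(x\in\Sk)=a^2>0 .
\]

\begin{lemma}\label{split}
(i) If $x\in\Sk$ and $u\le x\le v$, then $L[u,v]=L[u,x]+L[x,v]$.

(ii) Conditionally on $x\in\Sk$, the graphs $G(-\infty,x]$ and $G[x,\infty)$
are independent. The first then determines $\Sk\cap(-\infty,x]$ and the second
determines $\Sk\cap[x,\infty)$.
\end{lemma}

\begin{proof}
(i) In each of the three intervals, every largest chain contains $x$. A set
containing $x$ is a chain if and only if its parts in $(-\infty,x]$ and
$[x,\infty)$ are chains.

(ii) We condition each of two independent graphs on an event of its own,
$A^-_x$ or $A^+_x$, so they remain independent. If $x\in\Sk$, every vertex
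$\le x$ leads to every vertex $\ge x$. A vertex of either half-line is then in
$\Sk$ if and only if it is comparable with all vertices of that half-line.
\end{proof}

\section{Moments and regeneration}\label{s:reg}

Let $\P^0:=\P(\,\cdot\mid0\in\Sk)$, and let $\Gamma_0$ be the first
non-negative point of $\Sk$, with $\Gamma_0=\infty$ if there is none. The next
lemma is the key step.

\begin{lemma}\label{moment}
$\displaystyle\E\Gamma_0\le\frac4\lambda\sum_{k\ge1}kQ_k<\infty$.
\end{lemma}

\begin{proof}
For $m\ge0$ put $u_m:=\P^0(m\in\Sk)$ and $j:=\fl{m/2}$. If $0$ and $m$ are both
in $\Sk$, then the four events
\[
A^-_0,\qquad A^+_{0,j},\qquad A^-_{m-j,m},\qquad A^+_m
\]
occur. They involve disjoint sets of edges, so $\lambda u_m\le a^2a_j^2$, that
is, $u_m\le a_j^2$. By \eqref{atail},
\[
u_m-\lambda\le a_j^2-a^2\le2\sum_{k>\fl{m/2}}Q_k=:\varepsilon_m,
\qquad\text{and}\qquad
\sum_{m\ge0}\varepsilon_m=4\sum_{k\ge1}kQ_k .
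\]
Now let $n\ge0$ and split the event $\{n\in\Sk\}$ according to the value of
$\Gamma_0$. Lemma~\ref{split}(ii) gives
\[
\lambda=\sum_{k=0}^n\P(\Gamma_0=k)\,u_{n-k}.
\]
Subtracting $\lambda\P(\Gamma_0\le n)$ from both sides, we get
\[
\lambda\,\P(\Gamma_0>n)=\sum_{k=0}^n\P(\Gamma_0=k)\,(u_{n-k}-\lambda)
\le\sum_{k=0}^n\P(\Gamma_0=k)\,\varepsilon_{n-k}.
\]
Summing over $n\ge0$ yields $\lambda\,\E\Gamma_0\le\sum_m\varepsilon_m$.
\end{proof}

In particular $\Gamma_0<\infty$ a.s., and by translation invariance $\Sk$ is
a.s.\ unbounded above. Let $\Gamma_0<\Gamma_1<\cdots$ be its non-negative
points, and put
\[
\tau_k:=\Gamma_k-\Gamma_{k-1},\qquad h_k:=L[\Gamma_{k-1},\Gamma_k],
\qquad k\ge1 .
\]

\begin{lemma}\label{iid}
The pairs $(\tau_k,h_k)$, $k\ge1$, are i.i.d., with $\E\tau_1=1/\lambda$ and
$\E\tau_1^2<\infty$.
\end{lemma}

\begin{proof}
Fix $k,x\ge0$, condition on $x\in\Sk$, and apply Lemma~\ref{split}(ii). The
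graph $G(-\infty,x]$ determines whether $\Gamma_k=x$ and, if so, the first $k$
pairs. The next pair is read from the independent graph $G[x,\infty)$. By
translation invariance it has the law of $(\tau_1,h_1)$ under $\P^0$, whatever
$x$ is. So the pairs are i.i.d.\ with this law.

By translation invariance again,
$\P(\Gamma_0\ge k)=\P(\Sk\cap[1,k]=\emptyset)$. Hence, for $k\ge0$,
\[
\P(\Gamma_0=k)=\P(\Sk\cap[1,k]=\emptyset)-\P(\Sk\cap[0,k]=\emptyset)
=\lambda\,\P(\tau_1>k).
\]
Summing over $k$ gives $1=\lambda\E\tau_1$. Multiplying by $k$ and summing
gives $\E\Gamma_0=\lambda\E\binom{\tau_1}2$, which is finite by
Lemma~\ref{moment}.
\end{proof}

All our error terms will be bounded by waiting times of the following kind. For
a set $U\subset\Z$ that is unbounded above, let
\[
g_n(U):=\max_{0\le x\le n}\ \min\{y-x:\ y\in U,\ y\ge x\}.
\]
If the spacings $d_1,d_2,\ldots$ of the non-negative points of a random set $U$
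are i.i.d.\ with $\E d_1^2<\infty$, then
\begin{equation}\label{gaps}
g_n(U)=o(\sqrt n)\quad\text{a.s.}
\end{equation}
Indeed, $\sum_k\P(d_k>\delta\sqrt k)<\infty$ for every $\delta>0$, so
$d_k=o(\sqrt k)$ a.s.\ by the Borel--Cantelli lemma, and $g_n(U)$ is at most
the maximum of $d_1,\ldots,d_n$ and the first non-negative point of $U$. By
Lemma~\ref{iid}, \eqref{gaps} holds for $U=\Sk$.

\section{Central limit theorem for the line}\label{s:clt}

The symbol $\Rightarrow$ denotes weak convergence in $D[0,\infty)$. All our
limits are continuous, so it does not matter whether the Skorokhod topology or
that of uniform convergence on compact sets is used. Define
\[
C:=\lambda\,\E h_1,\qquad \sigma^2:=\E(h_1-C\tau_1)^2,\qquad
\kappa:=\sigma\sqrt\lambda .
\]

\begin{theorem}\label{line}
Under {\sf [D1]} and {\sf [D2$'$]}, we have $0<\kappa<\infty$,
$L[0,n]/n\to C$ a.s., and
\[
\Big(\frac{L[0,\fl{nt}]-Cnt}{\kappa\sqrt n},\ t\ge0\Big)\Rightarrow B,
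\]
where $B$ is a standard Brownian motion.
\end{theorem}

\begin{proof}
Since $1\le h_1\le\tau_1$, we have $0<C\le1$ and $\sigma<\infty$. Moreover,
$h_1=\tau_1$ if and only if $\tau_1=1$, because a path through all the vertices
of $[\Gamma_0,\Gamma_1]$ puts all of them in $\Sk$. This event has probability
\[
\P^0(1\in\Sk)=\lambda^{-1}\,\P(A_0^-\cap\{0\to1\}\cap A_1^+)=p_1\in(0,1).
\]
So $h_1/\tau_1$ is not a.s.\ constant, and $\sigma>0$.

The random walk $S_m:=\sum_{k=1}^m(h_k-C\tau_k)$ has centred steps of variance
$\sigma^2$. Put $W(x):=L[0,x]-Cx$. Then $W(0)=0$, and $|W(x+1)-W(x)|\le1$
because $L[0,x+1]-L[0,x]\in\{0,1\}$. By Lemma~\ref{split}(i),
$W(\Gamma_m)=W(\Gamma_0)+S_m$. With $\Phi_x:=\min\{m:\Gamma_m\ge x\}$, it
follows that
\begin{equation}\label{walk}
\max_{0\le x\le n}|W(x)-S_{\Phi_x}|
\le\Gamma_0+\max_{0\le x\le n}(\Gamma_{\Phi_x}-x)
\le2g_n(\Sk)=o(\sqrt n)\quad\text{a.s.}
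\end{equation}
By the strong law, $S_m/m\to0$ and $\Phi_x/x\to\lambda$ a.s. Hence
$W(n)/n\to0$ a.s., and $\Phi_{\fl{nt}}/n\to\lambda t$ uniformly on compact
sets, a.s. Donsker's theorem gives $S_{\fl{nt}}/\sqrt n\Rightarrow\sigma B(t)$.
Since the time changes have a deterministic limit and both limits are
continuous, we may compose them \cite[Section 17]{Bill}:
\[
S_{\Phi_{\fl{nt}}}/\sqrt n\Rightarrow\sigma B(\lambda t).
\]
The limit has the law of $\kappa B$, and \eqref{walk} completes the proof.
\end{proof}

\section{The slab graph}\label{s:slab}

Let $(I,\preceq)$ be a finite partially ordered set with least element $0$ and
greatest element $M$. From now on the vertex set is $\Z\times I$, called a
cylinder in \cite{DFK}, or a slab when $I$ is linearly ordered. We say that
$(x,i)$ lies in column $x$ and row $i$. For distinct vertices with $x\le y$ and
$i\preceq j$, the edge $(x,i)\to(y,j)$ is present with probability
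$r_{y-x,i,j}$, independently of the other edges. Besides {\sf [D1]} and
{\sf [D2$'$]}, we assume
\begin{quote}
{\sf [D0]}\quad $r_{x,i,i}=p_x$ for all $x\ge1$ and $i\in I$,\\[2mm]
{\sf [D3]}\quad $r_{0,i,j}>0$ whenever $i\prec j$.
\end{quote}
The relation $\leadsto$ and its chains are defined as before, and $L_n$ is the
length of a longest path in $[0,n]\times I$. The rows are independent copies of
the line model. We write $\Sk^{(i)}$ and $L^{(i)}[x,y]$ for the skeleton and
the maximal path lengths of row $i$. A path that leaves a row never returns to
it.

The next lemma is all we need to know about the edges between rows.

\begin{lemma}\label{connect}
There are random integers $D_n\ge1$, with $D_n=o(\sqrt n)$ a.s., such that
\[
(x,i)\leadsto(y,j)\qquad\text{whenever }\ i\preceq j,\quad x,y\in[0,n],\quad
y-x\ge D_n .
\]
\end{lemma}

\begin{proof}
Let $U_{ii}:=\Z$, and for $i\prec j$ let $U_{ij}$ be the set of $x$ for which
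the edge $(x,i)\to(x,j)$ is present. By {\sf [D3]} this set has i.i.d.\
geometric spacings. Let $R_n$ be the largest value of $g_n$ on the finitely
many sets $\Sk^{(i)}$ and $U_{ij}$, and put $D_n:=3R_n+1$. By \eqref{gaps},
$D_n=o(\sqrt n)$ a.s. Given $x,y,i,j$ as in the statement, three steps to the
right from $x$, each of size at most $R_n$, find columns
$x\le u\le v\le w\le y$ with $u\in\Sk^{(i)}$, $v\in U_{ij}$ and
$w\in\Sk^{(j)}$. Then
\[
(x,i)\leadsto(u,i)\leadsto(v,i)\leadsto(v,j)\leadsto(w,j)\leadsto(y,j).
\qedhere
\]
\end{proof}

\section{Central limit theorem for the slab graph}\label{s:main}

A \emph{route} to $t\ge0$ consists of a maximal linearly ordered subset
$0=\iota_1\prec\cdots\prec\iota_s=M$ of $I$ (equivalently, a path from $0$ to
$M$ in the Hasse diagram) and times $0=t_0\le t_1\le\cdots\le t_s=t$. For a
family $f=(f_i,\,i\in I)$ of functions in $D[0,\infty)$, define
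\[
\psi(f)(t):=\sup_{\text{routes to }t}\
\sum_{k=1}^s\big[f_{\iota_k}(t_k)-f_{\iota_k}(t_{k-1})\big].
\]
Since $s\le|I|$, we have, for every $T$,
\begin{equation}\label{lip}
\sup_{t\le T}|\psi(f)(t)-\psi(\tilde f)(t)|
\le2|I|\,\max_{i\in I}\,\sup_{t\le T}|f_i(t)-\tilde f_i(t)| .
\end{equation}
The limit process of \cite{DFK} is
\[
Z:=\psi(B^{(i)},\,i\in I),
\]
where the $B^{(i)}$ are independent standard Brownian motions. Up to a small
error, the same functional expresses the longest path of the slab in terms of
those of the rows.

\begin{lemma}\label{compare}
Let $F_i(t):=L^{(i)}[0,\fl t]$. Then
\[
|L_{\fl t}-\psi(F)(t)|\le2|I|D_n,\qquad 0\le t\le n .
\]
\end{lemma}

\begin{proof}
Write $D:=D_n$ and $m:=\fl t$. Take any integers
$0=x_0\le\cdots\le x_s\le n$ and rows $\iota_1\preceq\cdots\preceq\iota_s$, and
for each $k$ choose a longest path in $[x_{k-1},x_k]\times\{\iota_k\}$. For
$k\ge2$, discard the vertices of the $k$th path that lie in columns smaller
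than $x_{k-1}+D$. There are at most $D$ of them. Each remaining vertex is at
least $D$ columns to the right of all vertices of the earlier paths. By
Lemma~\ref{connect}, the remaining vertices of all the paths form a chain. This
chain lies on a path in $[0,x_s]\times I$ of length at least
\begin{equation}\label{glue}
\sum_{k=1}^sL^{(\iota_k)}[x_{k-1},x_k]-(s-1)D .
\end{equation}

Apply this first with $s=2$ and $\iota_1=\iota_2=i$. The resulting path stays
in row $i$, so for integers $0\le x\le y\le n$ we obtain the first inequality
in
\begin{equation}\label{onerow}
L^{(i)}[x,y]-D\le F_i(y)-F_i(x)\le L^{(i)}[x,y]+1 .
\end{equation}
The second holds because at most one edge of a path jumps over $x$.

Let $\Lambda$ be the maximum of $\sum_kL^{(\iota_k)}[x_{k-1},x_k]$ over routes
to $m$ with integer times $x_k$. Since $F_i(u)=F_i(\fl u)$, the value
$\psi(F)(t)$ is the maximum of
$\sum_k[F_{\iota_k}(x_k)-F_{\iota_k}(x_{k-1})]$ over the same routes. So
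\eqref{onerow} gives $|\Lambda-\psi(F)(t)|\le|I|D$, and it remains to show that
\[
\Lambda-|I|D\le L_m\le\Lambda+|I| .
\]
The lower bound is \eqref{glue}. For the upper bound, take a path in
$[0,m]\times I$, and extend the set of rows it visits to a maximal linearly
ordered set $\iota_1\prec\cdots\prec\iota_s$. For $k<s$, let $x_k$ be the last
column that the path visits in the rows $\iota_1,\ldots,\iota_k$, or $0$ if
there is none, and let $x_s:=m$. The part of the path in row $\iota_k$ lies in
the columns $[x_{k-1},x_k]$, and fewer than $|I|$ edges of the path change row.
Its length is therefore at most $\Lambda+|I|$.
\end{proof}

We can now prove the main theorem of \cite{DFK} (Theorem 5 in the arXiv
version).

\begin{theorem}\label{main}
Assume {\sf [D0]}, {\sf [D1]}, {\sf [D2$'$]} and {\sf [D3]}, and let $C$ and
$\kappa>0$ be the constants of Theorem~\ref{line}. Then $L_n/n\to C$ a.s., and
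the processes
\[
\ell_n(t):=\frac{L_{\fl{nt}}-Cnt}{\kappa\sqrt n},\qquad t\ge0,
\]
converge weakly to $Z$ in $D[0,\infty)$, with the topology of uniform
convergence on compact sets.
\end{theorem}

\begin{proof}
Let $w_n=(w^{(i)}_n,\,i\in I)$, where
$w_n^{(i)}(t):=(F_i(nt)-Cnt)/(\kappa\sqrt n)$. The time increments of a route
to $t$ add up to $t$, so
\[
\psi(w_n)(t)=\frac{\psi(F)(nt)-Cnt}{\kappa\sqrt n}.
\]
By Lemmas~\ref{connect} and~\ref{compare}, for every positive integer $T$,
\begin{equation}\label{close}
\sup_{t\le T}|\ell_n(t)-\psi(w_n)(t)|\le\frac{2|I|D_{nT}}{\kappa\sqrt n}
\longrightarrow0\quad\text{a.s.}
\end{equation}
The rows are independent, so Theorem~\ref{line} gives
$w_n\Rightarrow(B^{(i)},\,i\in I)$. By \eqref{lip} and the continuous mapping
theorem, $\psi(w_n)\Rightarrow Z$. Hence $\ell_n\Rightarrow Z$.

Finally, the strong law in Theorem~\ref{line} gives
$\sup_{t\le1}|w^{(i)}_n(t)|=o(\sqrt n)$ a.s. By \eqref{lip} and \eqref{close},
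$\ell_n(1)=o(\sqrt n)$ a.s., which says that $L_n/n\to C$.
\end{proof}

\begin{remark}
Fixed endpoints. Let $T_m$ be the length of a longest path from $(0,0)$ to
$(m,M)$, or $0$ if there is no such path. For $D_n\le m\le n$, take a longest
path in $[0,m]\times I$, discard its vertices in the first $D_n$ and the last
$D_n$ columns, and add $(0,0)$ and $(m,M)$. By Lemma~\ref{connect} the result
is a chain, so $0\le L_m-T_m\le2|I|D_n$. For $m<D_n$ this bound is trivial.
Thus Theorem~\ref{main} also holds for $T_n$, as noted in \cite{DFK}.
\end{remark}

\begin{remark}
Weakening {\sf [D3]}. It suffices that for each edge $(i,j)$ of the Hasse
diagram there is some $d_{ij}\ge0$ with $r_{d_{ij},i,j}>0$. For these pairs,
define $U_{ij}$ by the edges $(x,i)\to(x+d_{ij},j)$, and repeat the argument of
Lemma~\ref{connect} along a path of the Hasse diagram. This proves that lemma
with $D_n=|I|(3R_n+\max d_{ij})+1$, and {\sf [D3]} was used nowhere else.
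\end{remark}

\begin{remark}
Random matrices. If $I$ is linearly ordered, $Z$ is the usual Brownian last
passage process. By \cite{Bar,GTW}, $Z(1)$ then has the law of the largest
eigenvalue of an $|I|\times|I|$ GUE matrix $H$, normalized to have density
proportional to $\exp(-\operatorname{tr}H^2/2)$.
\end{remark}

\end{document}
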